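\documentclass[12pt]{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\C}{\mathbb C}
\newcommand{\p}{\partial}
\newcommand{\wA}{\widetilde A}

\begin{document}

\title[Cohen--Macaulay algebras of weighted power sums]{A classification of Cohen--Macaulay algebras generated by weighted power sums}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

Let $G$ be either $\C$ (the {\it classical case}) or $\C/2\pi\sqrt{-1}\,\mathbb Z$ (the {\it $q$-case}). Let $\lambda=(\lambda_1,\dots,\lambda_N)$ be a collection of elements of $G$ of infinite order, called {\it weights}. Denote by $A_\lambda\subset\C[x_1,\dots,x_N]$ the algebra generated by
$$
Q_i=\sum_{j=1}^N\lambda_jx_j^i,\quad\text{respectively}\quad Q_i=\sum_{j=1}^N(q_j^i-1)x_j^i,\quad q_j=e^{\lambda_j},
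$$
for $i\ge1$. We determine all $\lambda$ for which $A_\lambda$ is Cohen--Macaulay (CM; this term will include finite generation).

Call $\lambda$ {\it admissible} if no nonempty subcollection has sum zero. Call a pair of weights $(\alpha,\beta)$ {\it $(r,s)$-resonant} if $m\alpha=n\beta$ for some $1\le m\le r$, $1\le n\le s$. Our main result, Theorem \ref{main}, says that $A_\lambda$ is CM if and only if $\lambda$ is admissible and is, up to order, one of the following collections (here $\alpha\ne\beta$, $r,s\ge1$, and $\alpha^{(r)}$ means $r$ copies of $\alpha$):
\begin{enumerate}
\item[(I)] $(\alpha^{(r)})$;
\item[(II)] $(\alpha^{(r)},\beta^{(s)})$, where $\alpha=2\beta$, or $\beta=2\alpha$, or $(\alpha,\beta)$ is not $(r,s)$-resonant;
\item[(III)] $(\alpha+\beta,\alpha^{(r)},\beta^{(s)})$, where $(\alpha,\beta)$ is not $(r+1,s+1)$-resonant.
\end{enumerate}
In the classical case this answers Questions 1.1(ii) and 2.8 of Brookner, Corwin, Etingof and Sam \cite{BCES}.

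In Section 2, we describe $A_\lambda$ in codimension one, and show how to pass from $\lambda$ to a subcollection. The latter replaces the method of formal neighborhoods of \cite{EGL,BCES}.

In Section 3, we treat type $(r,s)$. These are the algebras $\Lambda_{r,s,a}$ and $\Lambda_{r,s,q,t}$ of deformed Newton sums of Sergeev and Veselov \cite{SV1,SV2}. Using representations of Cherednik algebras, they were shown to be CM for all but finitely many $a$ in \cite{BCES}, and for $(q,t)$ outside an unspecified countable union of curves by Etingof and Rains \cite{ER}. We find the exact exceptional sets. This proves Conjecture 4.8 of \cite{BCES} and the expectation stated in Remark 3.4 of \cite{ER}. The main tool is a resolution of the algebra of quasi-invariants which is valid for all values of the parameters.

In Section 4, we do the same for the algebras $A_{r,s,a}$ and $A_{r,s,q,t}$ of type $(1,r,s)$, whose CM property for generic parameters is Theorem 4.1 of \cite{ER}.

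In Section 5, we show that no other collection gives a CM algebra. For positive integer weights, many cases of this were obtained in \cite{BCES} with the help of a computer.

In Section 6, we prove Conjecture 5.3 of \cite{ER}, which lists the CM subspace arrangements $X_\lambda$. (One has to add to the list the partitions with two parts, which are CM for a trivial reason.)

Thus the two families of \cite{ER} account for all CM algebras of weighted power sums. We do not classify the CM algebras generated by sums $\sum_j a_{ij}x_j^i$ with an arbitrary matrix $(a_{ij})$.

\section{Weighted power sums}

\subsection{Finite generation}
We think of $x_j$ as the position of a particle of weight $\lambda_j$. Then $Q_i$ is the $i$-th moment of the measure
$$
\rho_x=\sum_j\lambda_j[x_j],\quad\text{respectively}\quad\rho_x=\sum_j([q_jx_j]-[x_j]).
$$
In the $q$-case we call $x_j$ the {\it tail} and $q_jx_j$ the {\it head} of the particle. The following lemma is known (see \cite{SV1,SV2,BCES}).

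\begin{lemma}\label{fg}
If $\lambda$ is admissible, then $\C[x_1,\dots,x_N]$ is a finite module over $\C[Q_1,\dots,Q_N]$. Otherwise $A_\lambda$ is not finitely generated.
\end{lemma}

\begin{proof}
Suppose that $Q_1,\dots,Q_N$ vanish at $x\ne0$. In the classical case, by the Vandermonde determinant, the particles at any nonzero point have total weight zero. In the $q$-case, the multisets $\{q_jx_j\}$ and $\{x_j\}$ coincide, and multiplying their nonzero elements we get $\sum_{x_j\ne0}\lambda_j=0$. This proves the first statement.

Given a subcollection with sum zero, place its particles at $1$ (respectively, head to tail in a closed chain starting at $1$) and the others at $0$. This gives a nonzero common zero of all $Q_i$, so $A_\lambda$ is not finitely generated by \cite[Proposition 3.1]{ER}.
\end{proof}

In the rest of this section $\lambda$ is admissible.

\subsection{The quasi-invariance conditions}
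In the classical case we put $q_j=1$ in the following definitions. For $j\ne k$ let $\ell_{jk}=x_k-q_jx_j$, and let $H_{jk}$ be the hyperplane $\ell_{jk}=0$. On $H_{jk}$ the particles $j,k$ merge into one particle of weight $\lambda_j+\lambda_k$ at $x=x_j$. Let $f_{jk}$ be the restriction of a polynomial $f$ to $H_{jk}$, written in terms of $x$ and the $x_l$, $l\ne j,k$. Put
$$
\p_{jk}f=x\,(\lambda_j\p_{x_k}f-\lambda_k\p_{x_j}f)_{jk},\quad\text{respectively}\quad\p_{jk}f=f_{jk}-f_{kj}.
$$
Note that $f_{jk}=\p_{jk}f=0$ if and only if $f$ is divisible by $\ell_{jk}\ell_{kj}$.

Let $S_\lambda\subset S_N$ be the stabilizer of $\lambda$. Let $\wA_\lambda$ be the algebra of $S_\lambda$-invariant polynomials $f$ such that for all $j\ne k$:
\begin{enumerate}
\item[(a)] $\p_{jk}f=0$;
\item[(b)] $f_{jk}$ is symmetric in $x$ and $x_l$ whenever $\lambda_l=\lambda_j+\lambda_k$.
\end{enumerate}
The $Q_i$ satisfy these conditions, so $A_\lambda\subset\wA_\lambda$. If $\lambda_j=\lambda_k$, then (a) follows from symmetry.

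\begin{lemma}\label{hull}
If $A_\lambda$ satisfies Serre's condition $(S_2)$, for example if it is CM, then $A_\lambda=\wA_\lambda$.
\end{lemma}

\begin{proof}
Let $f\in\wA_\lambda$. It suffices to show that the support of $(A_\lambda+A_\lambda f)/A_\lambda$ has codimension at least $2$. The map $\pi:\C^N\to{\rm Spec}\,A_\lambda$ is finite, and $\pi(\xi)=\pi(\eta)$ if and only if $\rho_\xi=\rho_\eta$.

Let $\Gamma\subset\C^\times$ be the group generated by the $q_j$. The particles of $\xi$ fall into {\it clusters} according to the $\Gamma$-orbits of their positions. The total weight in a nonzero orbit is determined by $\rho_\xi$; in the $q$-case it is the logarithm of $\prod c^{\rho_\xi(c)}$, where $c$ runs over the orbit. The weight at $0$ is what remains. By admissibility, clusters have nonzero weights. Hence all points of a fiber of $\pi$ have clusters of the same weights in the same orbits.

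Every hypersurface in $\C^N$ contains a point $\xi$ with either $N$ clusters, or $N-1$ clusters none of which is at $0$, since the other points lie in countably many subspaces of codimension $2$. So it is enough to show, for such $\xi$, that $f$ lies in the completion $\widehat A$ of $A_\lambda$ at $\pi(\xi)$. This is a closed subalgebra of $\prod_\eta\widehat{\mathcal O}_\eta$, where $\eta$ runs over the fiber.

For $c\in\C$ define an element $Q_{c,i}$ of this product as follows: its $\eta$-component is the integral of $(u-c)^i$ against those terms of $\rho_x$ which sit at $c$ when $x=\eta$. By Hermite interpolation, $Q_{c,i}\in\widehat A$.

If $\xi$ has a double cluster $\{j,k\}$, then $\eta$ has one double cluster $\{j',k'\}$, and the multisets $\{\lambda_j,\lambda_k,\lambda_{j'}+\lambda_{k'}\}$ and $\{\lambda_{j'},\lambda_{k'},\lambda_j+\lambda_k\}$ coincide. So the two pairs of particles have the same weights.

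{\it Case 1: $\xi$ lies on no $H_{jk}$.} We claim that the fiber is $S_\lambda\xi$ and that $\widehat A$ contains all $S_\lambda$-invariant elements. If there are $N$ clusters, this is clear, as the $Q_{\xi_j,1}$ are local coordinates. Otherwise we are in the $q$-case, and the double cluster contributes two tails and two heads to $\rho_\xi$ without cancellation. These determine the two particles: if $\lambda_j\ne\lambda_k$ and $\xi_j\ne\xi_k$, then exchanging the tails changes the heads. If the tails or the heads are distinct, the corresponding $Q_{c,1}$ are local coordinates. If not, then $\lambda_j=\lambda_k$, $\xi_j=\xi_k=c$, and $Q_{c,1},Q_{c,2}$ generate the symmetric functions of $x_j,x_k$.

{\it Case 2: $\xi\in H_{jk}$.} Now $\rho_\xi$ is the measure of $N-1$ particles lying in different orbits. Modulo $S_\lambda$, a point of the fiber is obtained by splitting one of these particles of weight $\lambda_j+\lambda_k$ into two, of weights $\lambda_j$ and $\lambda_k$. In the $q$-case with $\lambda_j\ne\lambda_k$ there are two possible orders. Call these choices {\it branches}. Let $w$ be the collection of the elements $Q_{c,1}$, where $c$ runs over the $N-1$ positions. Local coordinates on a branch are $w$ and the form $v=\ell_{j'k'}$ of the pair which has been split.

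In the $q$-case, let $c$ be the point where the two particles of a given branch meet. Then $Q_{c,1}$ equals $-v$ on this branch and $0$ on the others. In the classical case, consider the second and third central moments of the cluster which is split on a given branch. They lie in $\widehat A$ and vanish on the other branches. On the given branch they are nonzero multiples of $v^2$ and, if $\lambda_j\ne\lambda_k$, of $v^3$. If $\lambda_j=\lambda_k$, invariant elements are even in $v$.

Thus $\widehat A$ contains every invariant element which is congruent to the same series in $w$ on all branches, modulo $v$ in the $q$-case and modulo $v^2$ in the classical case. By (a) and (b), $f$ is such an element.
\end{proof}

\subsection{Passing to a subcollection}

\begin{lemma}\label{sub}
Suppose that $A_\lambda=\wA_\lambda$, and let $\mu=(\lambda_1,\dots,\lambda_M)$. Let $f\in\wA_\mu$ be such that $f_{jk}=0$ whenever $\lambda_j+\lambda_k=\lambda_l$ for some $l>M$. Then $f\in A_\mu$.
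\end{lemma}

\begin{proof}
We may assume that $f$ is homogeneous of degree $d$. The variables $x_1,\dots,x_M$ are integral over $A_\mu$. So there is a homogeneous $g(u)\in A_\mu[u]$, monic in $u$ and divisible by $u^{d+1}$, such that $\ell_{jk}\ell_{kj}$ divides $g(x_k)$ for all $j\le M<k$. Put
$$
\Phi=\prod_{k>M}g(x_k)\prod_{k,l>M,\ k\ne l}\ell_{kl}.
$$
Then $f\Phi$ satisfies (a) and (b). Indeed, if $j>M$ or $k>M$, it is divisible by $\ell_{jk}\ell_{kj}$. If $j,k\le M$, use the hypothesis on $f$ and the inclusion $\Phi\in A_\mu[x_{M+1},\dots,x_N]$. Hence $\sum_{\sigma\in S_\lambda}\sigma(f\Phi)\in\wA_\lambda=A_\lambda$.

Giving $x_{M+1},\dots,x_N$ generic values $\xi$, we obtain an element of $A_\mu$. If $\sigma$ does not preserve $\{1,\dots,M\}$, its term is divisible by $x_j^{d+1}$ for some $j\le M$. All the other terms equal $f\Phi$, and $\Phi(0,\xi)\ne0$. So the degree $d$ component of this element is a nonzero multiple of $f$.
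\end{proof}

\section{Type $(r,s)$}

\subsection{The result}
Let $\lambda=(\alpha^{(r)},\beta^{(s)})$, with variables $y_1,\dots,y_r$ and $z_1,\dots,z_s$. Write $\Lambda_{r,s}=A_\lambda$ and $C_{r,s}=\C[y,z]^{S_r\times S_s}$. Let $\p$ be the operator $\p_{jk}$ for the last $y$ and the last $z$. Thus
$$
\p(y^iz^j)=\kappa(i,j)x^{i+j},
$$
where $\kappa(i,j)=j\alpha-i\beta$ in the classical case and $\kappa(i,j)=e^{j\alpha}-e^{i\beta}$ in the $q$-case. In both cases $\kappa(i,j)=0$ if and only if $j\alpha=i\beta$. Let $R_{r,s}\supset\Lambda_{r,s}$ be the algebra of {\it quasi-invariants}, i.e., the kernel of $\p$ on $C_{r,s}$. Put
$$
(u)_k=(1-u)\cdots(1-u^k),\qquad h_{r,s}(u)=\frac1{(u)_r}\sum_{i=0}^s\frac{u^{i(r+1)}}{(u)_i}.
$$
Since the weights have infinite order, the positive solutions of $m\alpha=n\beta$, if any, are the multiples of a smallest one.

\begin{theorem}\label{rs}
(i) The Hilbert series of $R_{r,s}$ is $h_{r,s}$. If $\lambda$ is admissible, then $R_{r,s}$ is CM.

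(ii) One has $\Lambda_{r,s}=R_{r,s}$ if and only if $(\alpha,\beta)$ is not $(r,s)$-resonant. In the resonant case the two algebras differ in degree $nr+ms+m+n-mn$, where $(m,n)$ is the smallest solution of $m\alpha=n\beta$.

(iii) Let $\lambda$ be admissible. If $\alpha=\beta$, or $\alpha=2\beta$, or $\beta=2\alpha$, or $(\alpha,\beta)$ is not $(r,s)$-resonant, then $\Lambda_{r,s}$ is CM. Otherwise $\Lambda_{r,s}\ne\wA_\lambda$, so $\Lambda_{r,s}$ is not CM.
\end{theorem}

Up to rescaling of variables and generators, $\Lambda_{r,s,a}$ corresponds to $\alpha=a$, $\beta=1$. The algebra $\Lambda_{r,s,q,t}$, generated by $\frac{q^i-1}{1-t^i}\sum y_j^i+\sum z_l^i$, corresponds to $e^\alpha=q$, $e^\beta=t^{-1}$. So we obtain the following corollary.

\begin{corollary}
Let $q,t\in\C^\times$ be not roots of unity. Then $\Lambda_{r,s,q,t}$ is CM with Hilbert series $h_{r,s}$ if and only if $q^m\ne t^{\pm n}$ for $1\le m\le r$, $1\le n\le s$. The only other CM cases have $qt=1$, $qt^2=1$ or $q^2t=1$, and on these three curves the algebra is always CM. The same holds for $\Lambda_{r,s,a}$, $a\ne0$, with the conditions $a\ne\pm n/m$ and $a=1,2,1/2$.
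\end{corollary}

\subsection{A resolution of the quasi-invariants}
We pass to graded duals, using the realization of symmetric polynomials by currents due to Feigin and Stoyanovsky \cite{FS} (it is applied to related algebras in \cite{KMSV}). Let $T=\C[Y_0,Y_1,\dots,Z_0,Z_1,\dots]$, with $\deg Y_i=(1,0,i)$ and $\deg Z_j=(0,1,j)$. We call the first two degrees the bidegree. Put
$$
F_k=\sum_{i+j=k}\kappa(i,j)Y_iZ_j,\qquad k\ge1.
$$
Let $T_d$ be the subring generated by the variables with indices at most $d$.

\begin{lemma}\label{reg}
The sequence $F_1,\dots,F_d$ is regular in $T_d$.
\end{lemma}

\begin{proof}
Stratify ${\rm Spec}\,T_d$ by the orders of vanishing $i,j\in\{0,\dots,d+1\}$ at $x=0$ of the polynomials $Y(x)=\sum Y_lx^l$ and $Z(x)=\sum Z_lx^l$. The stratum $(i,j)$ has codimension $i+j$. If $i+j\le d$ and the stratum meets the zero set of $F_1,\dots,F_d$, then $\kappa(i,j)=0$: this is trivial for $i=j=0$, and otherwise follows from $F_{i+j}=0$. Hence $\kappa(i+l,j)\ne0$ for $l\ge1$, and the equations $F_{i+j+l}=0$, $1\le l\le d-i-j$, successively determine the $Y_{i+l}$. So the zero set has codimension at least $d$ in ${\rm Spec}\,T_d$.
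\end{proof}

Let $K=T\otimes\bigwedge(\theta_1,\theta_2,\dots)$ be the Koszul complex, with $\theta_k\mapsto F_k$ and $\deg\theta_k=(1,1,k)$. Its part of third degree at most $d$ involves only $T_d$ and $\theta_1,\dots,\theta_d$. So by Lemma \ref{reg}, $K$ is a free resolution of $T/(F)$.

Let $C^p$ be the space of elements of $C_{r-p,s-p}[x_1,\dots,x_p]$ which are antisymmetric in the $x_l$ and divisible by $x_1\cdots x_p$. Pair a monomial $Y_{i_1}\cdots Z_{j_1}\cdots\theta_{k_1}\cdots$ with $f\in C^p$ by taking the coefficient of $y_1^{i_1}\cdots z_1^{j_1}\cdots x_1^{k_1}\cdots$. This identifies $C^p$ with the graded dual of the bidegree $(r,s)$ part of $K_p$. The dual differential applies $\p$ and then alternates the new variable $x$ with the old ones. We obtain an exact sequence
\begin{equation}\label{res}
0\to R_{r,s}\to C^0\to C^1\to\dots\to C^{\min(r,s)}\to0 .
\end{equation}

\begin{proof}[Proof of Theorem \ref{rs}(i)]
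By \eqref{res}, the Hilbert series of $R_{r,s}$ is
$$
\sum_p\frac{(-1)^pu^{p(p+1)/2}}{(u)_p(u)_{r-p}(u)_{s-p}}.
$$
It does not depend on $\alpha,\beta$, so it equals its generic value $h_{r,s}$ found in \cite{SV1,SV2}.

Let $\Lambda_{r,s}$ act on $C^p$ through the restriction in which $p$ pairs of particles are merged into $x_1,\dots,x_p$. Since $\p Q_i=0$, \eqref{res} is a complex of $\Lambda_{r,s}$-modules. If $\lambda$ is admissible, these modules are finite by Lemma \ref{fg}. Moreover, $C^p$ is free of rank one over a polynomial ring in $r+s-p$ variables, so it has depth $r+s-p$. By the depth lemma and descending induction on $p$, the kernel of $C^p\to C^{p+1}$ has depth at least $r+s-p$. Now take $p=0$.
\end{proof}

\subsection{Proof of Theorem \ref{rs}(ii)}
The dual of $R_{r,s}$ is the bidegree $(r,s)$ part of $T/(F)$. We claim that a homogeneous element $g$ of this space is orthogonal to $\Lambda_{r,s}$ if and only if it is killed by a power of $Z_0$.

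Indeed, the value of $g$ at a pair of power series $(Y,Z)$ is its pairing with $\prod Y(y_j)\prod Z(z_l)$. The series $\exp(\sum c_iQ_i)$, $c_i\in\C$, are such products, and their homogeneous components span $\Lambda_{r,s}$. The corresponding pairs $(Y,Z)$ satisfy $F=0$ and $Y_0=Z_0=1$, and every $Z$ with $Z_0=1$ occurs. As $\kappa(k,0)\ne0$ for $k\ge1$, the equations $F=0$ express $Y_1,Y_2,\dots$ through $Y_0$ and $Z$, so
$$
(T/(F))[Z_0^{-1}]=\C[Y_0,Z_0^{\pm1},Z_1,Z_2,\dots].
$$
By homogeneity, $g$ vanishes at all our pairs if and only if it is zero in this ring. This proves the claim.

Suppose that $g\ne0$ has degree $(r,s,d)$ and is killed by a power of $Z_0$. Regard it as an element of $M=T_d/(F_1,\dots,F_d)$. This ring is a complete intersection, so every associated prime $\mathfrak p$ of $Mg$ defines a component of codimension $d$. Also $Z_0\in\mathfrak p$. Hence the general point of this component lies in a stratum $(i,j)$ with $j\ge1$ and $i+j\le d$, and then $j\alpha=i\beta$. So the smallest solution $(m,n)$ exists, and $\mathfrak p$ contains $Z_0,\dots,Z_{m-1}$ and $Y_0,\dots,Y_{n-1}$. Therefore $g$ is killed by a power of the ideal generated by these variables.

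On the other hand, the Koszul complex gives a free resolution of length at most $r$ of the $\C[Z_0,\dots,Z_d]$-module formed by the elements of $M$ of first degree $r$. By the Auslander--Buchsbaum formula, the associated primes of this module have height at most $r$. So $m\le r$, and symmetrically $n\le s$. Thus $(\alpha,\beta)$ is $(r,s)$-resonant.

Conversely, suppose that the smallest solution has $m\le r$ and $n\le s$. Let $J=(Z_0,\dots,Z_{m-1})$. Computing ${\rm Tor}^T_m(T/J,T/(F))$ in two ways, we get
$$
H_m(K/JK)\cong\{g\in T/(F):Jg=0\},
$$
where the isomorphism lowers degrees by $(0,m,m(m-1)/2)$.

Modulo $J$ we have $F_1=\dots=F_{m-1}=0$. Since $\kappa(n,m)=0$, the elements $F_m,\dots,F_{m+n}$ become $n+1$ linear forms in the $n$ variables $Y_0,\dots,Y_{n-1}$. Cramer's rule gives a cycle $\zeta=\sum_{l=0}^nc_l\theta_{m+l}$ of degree $(1,n+1,mn+m+n)$, in which
$$
c_n=Z_m^n\prod_{i=0}^{n-1}\kappa(i,m)\ne0.
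$$
The cycle $Y_n^{r-m}Z_m^{s-n}\theta_1\cdots\theta_{m-1}\zeta$ does not vanish at the point $Y=x^n$, $Z=x^m$. All boundaries vanish there, because $J$ and all $F_k$ do. So this cycle gives a nonzero element of $T/(F)$ killed by $Z_0$. Its degree is $(r,s,nr+ms+m+n-mn)$, as required. \qed

\subsection{Proof of Theorem \ref{rs}(iii)}
If $\alpha=\beta$, then $\Lambda_{r,s}$ is the ring of symmetric polynomials. In the non-resonant case it is CM by (i) and (ii). If $\alpha\ne\beta,2\beta$ and $\beta\ne2\alpha$, then condition (b) is void and $\wA_\lambda=R_{r,s}$. So the last statement follows from (ii) and Lemma \ref{hull}.

By symmetry, it remains to treat $\alpha=2\beta$, $s\ge2$. In the classical case $\Lambda_{r,s}$ is the ring of invariant functions on the arrangement $X_{(2^{(r)},1^{(s)})}$ (see Section 6), which is CM by \cite[Proposition 3.11]{EGL}. The $q$-case is covered by the next proposition. \qed

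\begin{proposition}
Consider the $q$-case with $\alpha=2\beta$, $s\ge2$. Let $b=e^\beta$, $n=2r+s$, and let $e_1,\dots,e_n$ be the elementary symmetric functions of $y_1,by_1,\dots,y_r,by_r,z_1,\dots,z_s$. Then $\Lambda_{r,s}$ is free over $B=\C[e_1,\dots,e_{r+s}]$, with a basis formed by the products of at most $s$ of the elements $e_{r+s+1},\dots,e_n$ (repetitions allowed).
\end{proposition}

\begin{proof}
Up to nonzero factors, the $Q_i$ are the power sums of the listed $n$ quantities. So $\Lambda=\Lambda_{r,s}$ is the ring of functions on the variety $W\subset\C^n/S_n$ of multisets containing $r$ disjoint pairs $\{y,by\}$. By Lemma \ref{fg}, $C=C_{r,s}$ is finite, hence free, over $B$. Let $L\subset\Lambda$ be the $B$-span of our $\binom{r+s}{r}$ products.

{\it Step 1: the products are independent over $B$.} Near the point $P=\{1,b,\dots,b^{n-1}\}$ of $\C^n/S_n$ use the coordinates $x_1$ and $v_i=x_{i+1}-bx_i$, $1\le i<n$. Then $W$ is the union of the subspaces $\{v_i=0,\ i\in I\}$, where $I$ runs over the $r$-element subsets of $\{1,\dots,n-1\}$ with no two consecutive elements.

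The lexicographic order on these subsets is a shelling of the corresponding simplicial complex. Indeed, let $I<I'$, and let $i\in I$ be the first place where they differ. Replacing the first element of $I'$ greater than $i$ by $i$ gives an allowed subset which precedes $I'$, and whose only element outside $I'$ is $i$. Hence $W$ is CM at $P$ (\cite[Theorem 5.1.13]{BH}).

Next, any $2r-1$ indices contain an allowed subset. So a monomial in the $v_i$ which vanishes on $W$ has degree at least $(n-1)-(2r-2)=s+1$. Thus the ideal of $W$ at $P$ lies in the $(s+1)$-st power of the maximal ideal.

It follows that $\widehat{\mathcal O}_{W,P}$ is free over the completion of $B$, and that polynomials of degree at most $s$ in $e_{r+s+1},\dots,e_n$ are linearly independent in its fiber. So our products are part of a basis, which proves Step 1.

{\it Step 2: $L=\Lambda$.} For a finite graded $B$-module $X$ of dimension less than $r+s$, with Hilbert series $h_X$, put $\epsilon(X)=\lim_{u\to1}(1-u)^{r+s-1}h_X(u)$. The modules $L\subset C$ are free of the same rank, so all associated primes of $C/L$ have height one. If $L\ne\Lambda$, it follows that $\epsilon(\Lambda/L)>0$. Hence it suffices to show that $\epsilon(C/\Lambda)\ge\epsilon(C/L)$.

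The degrees of a basis of $C$ have generating function $(u)_{r+s}/((u)_r(u)_s)$, so their mean is $rs/2$. In the basis of $L$, each of the $r$ variables has mean exponent $s/(r+1)$, so the mean degree is $rs/2+rs(r+s)/(r+1)$. Therefore
$$
\epsilon(C/L)=\frac1{r!\,s!}\cdot\frac{rs(r+s)}{r+1}=\frac1{(r-1)!\,(s-1)!}+\frac r{(r+1)!\,(s-2)!}.
$$
By \eqref{res}, the first summand is $\epsilon(C/R_{r,s})$.

Now restrict to the hyperplane $z_s=bz_{s-1}$. This maps $C$ to $C'=C_{r,s-2}[z_{s-1}]$, and $\Lambda$ to the subring $C_{r+1,s-2}$. The ring $C'$ is finite and birational over the image of $C$, since at a general point of the hyperplane only one pair of the $z_l$ has ratio $b$. Also, $R_{r,s}$ contains the ideal of $C$ generated by $\prod_{j,l}(z_l-b^2y_j)(y_j-bz_l)$, whose restriction is nonzero. So the cokernel of $R_{r,s}/\Lambda\to C'/C_{r+1,s-2}$ has dimension less than $r+s-1$, and
$$
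\epsilon(R_{r,s}/\Lambda)\ge\frac1{r!\,(s-2)!}-\frac1{(r+1)!\,(s-2)!}=\frac r{(r+1)!\,(s-2)!}.
$$
This is the second summand.
\end{proof}

\section{Type $(1,r,s)$}

\subsection{The result}
Let $\lambda=(\alpha+\beta,\alpha^{(r)},\beta^{(s)})$ with $r,s\ge1$. This collection is admissible if and only if $(\alpha^{(r+1)},\beta^{(s+1)})$ is. If $\alpha=\beta$, then $A_\lambda$ is CM by Theorem \ref{rs}(iii).

\begin{theorem}\label{1rs}
Let $\lambda$ be admissible and $\alpha\ne\beta$.

(i) If $(\alpha,\beta)$ is not $(r+1,s+1)$-resonant, then $A_\lambda$ is CM, with Hilbert series
$$
h_{r+1,s+1}(u)-\frac{u^{2(r+1)(s+1)}}{(u)_{r+1}(u)_{s+1}}.
$$

(ii) Otherwise $A_\lambda\ne\wA_\lambda$, so $A_\lambda$ is not CM.
\end{theorem}

\begin{corollary}
Let none of $q,t,q/t\in\C^\times$ be a root of unity. The algebra $A_{r,s,q,t}$ generated by
$$
\frac{q^i-t^i}{1-t^i}x^i+\frac{q^i-1}{1-t^i}\sum_jy_j^i+\sum_lz_l^i,\qquad i\ge1,
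$$
is CM if and only if either $qt=1$, or $q^m\ne t^{\pm n}$ for $1\le m\le r+1$, $1\le n\le s+1$. For $a\ne0,-1$, its classical limit $A_{r,s,a}$ is CM if and only if either $a=1$, or $a\ne\pm n/m$ for the same $m,n$.
\end{corollary}

\subsection{Proof of Theorem \ref{1rs}}
Part (i) follows from Theorem \ref{rs} by the argument of \cite[Section 4]{ER}, which we recall. Merging $y_{r+1}$ and $z_{s+1}$ into $x$ maps $\Lambda_{r+1,s+1}$ onto $A_\lambda$. Let $R'$ be the image of $R_{r+1,s+1}$ under this restriction. We have an exact sequence
$$
0\to D\,C_{r+1,s+1}\to R_{r+1,s+1}\to R'\to0,
$$
where $D$ is the product of $\ell_{jk}\ell_{kj}$ over all pairs formed by a $y$ and a $z$, so that $\deg D=2(r+1)(s+1)$. The first two terms have depth $r+s+2$, so $R'$ is CM of dimension $r+s+1$. In the non-resonant case $R'=A_\lambda$ by Theorem \ref{rs}(ii), and (i) follows.

For (ii), let the smallest solution of $m\alpha=n\beta$ have $m\le r+1$, $n\le s+1$, and suppose that $A_\lambda=\wA_\lambda$. If $\alpha=2\beta$, then Lemma \ref{sub} gives $A_\mu=\wA_\mu$ for $\mu=(3\beta,2\beta,\beta)$. So in this case, and likewise if $\beta=2\alpha$, we may assume that $r=s=1$. After this reduction, condition (b) occurs only for a pair formed by a $y$ and a $z$.

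We claim that $R'\subset\wA_\lambda$. Condition (b) holds by symmetry, and (a) is clear for a pair $y_j,z_l$. Consider the pair $x,y_j$. In the $q$-case, the two restrictions to be compared correspond to the chains of particles $y,z,y$ and $y,y,z$, which differ by exchanging an adjacent $y$ and $z$. In the classical case, when $y_j=y_{r+1}=z_{s+1}$, the derivatives of a quasi-invariant in these variables are proportional to the weights, and $\p_x=\p_{y_{r+1}}+\p_{z_{s+1}}$. So (a) holds in both cases, and the pair $x,z_l$ is similar.

Thus $R'=A_\lambda$, so $R_{r+1,s+1}$ and $\Lambda_{r+1,s+1}$ agree in degrees less than $\deg D$. By Theorem \ref{rs}(ii), they differ in degree $d=n(r+1)+m(s+1)+m+n-mn$. Writing $r+1=m+i$ and $s+1=n+j$, we get
$$
\deg D-d=(mn-m-n)+mj+ni+2ij.
$$
If $m=1$, then $i\ge1$ and $n\ge2$, so this number is positive; the case $n=1$ is symmetric. If $m,n\ge2$, it is positive unless $m=n=2$ and $r=s=1$. So we have a contradiction, except in this last case.

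That case can only be the $q$-case with $e^\alpha=a$, $e^\beta=-a$, where
$$
Q_i=((-a^2)^i-1)x^i+(a^i-1)y^i+((-a)^i-1)z^i.
$$
Let $P_1=(-1,1,a)$ and $P_2=(-1,-a,1)$. Then $Q_i(P_1)=Q_i(P_2)$, and this value is zero for odd $i$. The relation
\begin{equation}\label{der}
(z\p_zf)(P_1)=(y\p_yf)(P_2)
\end{equation}
holds for $f=Q_i$ with $i$ even. By the Leibniz rule it holds for every $f\in A_\lambda$ of even degree, since a monomial of even degree in the $Q_i$ has either no odd factors or at least two.

Now take $f=\ell^2\prod_{j\ne k}\ell_{jk}\in\wA_\lambda$, where $\ell$ is a linear form vanishing at $P_2$ but not at $P_1$. The only factor of $f$ vanishing at $P_1$ is $z-ay$. So \eqref{der} fails, and $f\notin A_\lambda$. \qed

\section{Arbitrary weights}

\subsection{The result}

\begin{theorem}\label{main}
The algebra $A_\lambda$ is finitely generated if and only if $\lambda$ is admissible. For admissible $\lambda$ the following conditions are equivalent:

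(1) $A_\lambda$ is CM;

(2) $A_\lambda$ satisfies $(S_2)$;

(3) $A_\lambda=\wA_\lambda$;

(4) up to order, $\lambda$ is one of the collections {\rm (I), (II), (III)} of Section 1.
\end{theorem}

\subsection{Auxiliary lemmas}

\begin{lemma}\label{triple}
Let $\mu$ be an admissible triple of distinct weights, none of which is the sum of the other two. Then some multiple of $\Delta=\prod_{j\ne k}\ell_{jk}$ does not belong to $A_\mu$.
\end{lemma}

\begin{proof}
In the $q$-case, consider the distinct points $(q_2,q_3,q_1)$ and $(q_3,q_1,q_2)$. Both have tails $q_1,q_2,q_3$ and heads $q_1q_2,q_2q_3,q_3q_1$, so $A_\mu$ does not separate them. No head is a tail, so $\Delta$ is nonzero at both points. Hence some multiple of $\Delta$ separates them.

In the classical case, rescale the weights so that their sum is $1$, and restrict to the plane $Q_1=0$. The degree $7$ part of the restriction of $A_\mu$ is spanned by $Q_2^2Q_3$, $Q_2Q_5$, $Q_7$, $Q_3Q_4$. On the line where the two particles other than $j$ coincide, choose a point with $Q_2=1$, and let $\sigma_j$ be the value of $Q_3$ there. Then
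$$
\sigma_j^2=\frac1{\mu_j(1-\mu_j)}-4,
$$
and by our assumptions these three numbers are distinct and nonzero.

At the chosen point $\rho_x$ is supported on the roots of $u^2-\sigma_ju-1$, so $Q_{i+2}=\sigma_jQ_{i+1}+Q_i$. Hence $Q_3,Q_5,Q_7$ take the values $\sigma_j$, $\sigma_j^3+2\sigma_j$, $\sigma_j^5+4\sigma_j^3+3\sigma_j$. So the first three of our four elements are linearly independent on the three points, and the elements of their span vanishing at these points form a space of dimension at most $1$. But the multiples of $\Delta$ of degree $7$ on the plane form a space of dimension $2$.
\end{proof}

\begin{lemma}\label{four}
Let $\mu=(\alpha+\beta,\alpha+\beta,\alpha,\beta)$ be admissible, with $\alpha\ne\beta$. Then there is $f\in\wA_\mu\setminus A_\mu$ with $f_{34}=0$.
\end{lemma}

\begin{proof}
The degree $11$ part of $A_\mu$ has dimension at most $56$, the number of partitions of $11$. Restriction to $H_{34}$ maps it onto the space of symmetric polynomials of degree $11$ in three variables, of dimension $16$. So it suffices to find $41$ linearly independent $f\in\wA_\mu$ of degree $11$ with $f_{34}=0$.

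First consider the $q$-case, and put $a=e^\alpha$, $b=e^\beta$, $c=ab$. Let
$$
f(x_1,x_2,y,z)=(z-ay)(y-bz)\,g,
$$
where $g$ has degree $9$ and is symmetric in $x_1,x_2$. The space of such $g$ has dimension $\sum_{k=0}^9(\lfloor k/2\rfloor+1)(10-k)=125$. By our assumptions, condition (b) concerns only the pair $y,z$. So $f\in\wA_\mu$ as soon as the polynomials
\begin{align*}
E(w,x,z)&=f(aw,x,w,z)-f(w,x,cw,z),\\
E'(w,x,y)&=f(bw,x,y,w)-f(w,x,y,cw)
\end{align*}
vanish. They are divisible by $w(z-aw)$ and $w(y-bw)$ respectively, so the pair $(E,E')$ lies in a space of dimension $2\cdot55=110$. Direct substitution gives the relations
\begin{gather*}
E(w,x,acw)+E'(aw,x,w)=0,\qquad E(bw,x,w)+E'(w,x,bcw)=0,\\
E(w,bv,v)-E(w,v,cv)=E'(v,aw,w)-E'(v,w,cw).
\end{gather*}

To bound the rank of these relations from below, take $E'=0$ and $E=w(z-aw)h$, with $h(w,x,z)$ of degree $9$. The first two relations say that $(z-acw)(w-bz)$ divides $h$, which is $10+9$ conditions. For $h=(z-acw)(w-bz)(z-cx)h_1$, the third says that $x-bz$ divides $h_1$, which is $7$ more conditions. So the map $g\mapsto(E,E')$ has rank at most $110-26=84$, and its kernel has dimension at least $41$.

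In the classical case put $a=e^{\varepsilon\alpha}$, $b=e^{\varepsilon\beta}$. As $\varepsilon\to0$, the map $g\mapsto\varepsilon^{-1}(E,E')$ tends to the map expressing the classical conditions (a) for $f=-(y-z)^2g$. The dimension of the kernel cannot drop in the limit.
\end{proof}

\subsection{Proof of Theorem \ref{main}}
The first statement is Lemma \ref{fg}. The implication (1)$\Rightarrow$(2) is standard, (2)$\Rightarrow$(3) is Lemma \ref{hull}, and (4)$\Rightarrow$(1) follows from Theorems \ref{rs} and \ref{1rs}. Let us deduce (4) from (3).

By Lemmas \ref{sub} and \ref{triple}, among any three distinct weights of $\lambda$ one is the sum of the other two. Suppose that there are four distinct weights $\alpha,\beta,\gamma=\alpha+\beta$ and $\delta$. Looking at $\alpha,\beta,\delta$, we may assume that $\alpha=\beta+\delta$. Now look at $\beta,\gamma,\delta$. The relation $\gamma=\beta+\delta$ gives $\gamma=\alpha$, the relation $\delta=\beta+\gamma$ gives $3\beta=0$, and the relation $\beta=\gamma+\delta$ gives $\alpha+\delta=0$. All three are impossible.

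So there are at most three distinct weights. If there are at most two, (4) follows from Theorem \ref{rs}(iii). Otherwise $\lambda=((\alpha+\beta)^{(k)},\alpha^{(r)},\beta^{(s)})$. If $k\ge2$, take $\mu$ and $f$ from Lemma \ref{four}. The only pair in $\mu$ whose sum is a weight of $\lambda$ is $\alpha,\beta$. So Lemma \ref{sub} gives $f\in A_\mu$, a contradiction. Hence $k=1$, and (4) follows from Theorem \ref{1rs}(ii). \qed

\section{The CM property of the subspace arrangements $X_\lambda$}

\subsection{The result}
Let $\lambda$ be a partition of $n$. Let $X_\lambda\subset\C^n$ be the union of the $S_n$-translates of the subspace on which the first $\lambda_1$ coordinates are equal, the next $\lambda_2$ are equal, and so on. Its ring of invariant functions is the classical $A_\lambda$. We have $X_\lambda=X_\lambda^0\times\C$, where $X_\lambda^0$ is cut out by $\sum x_i=0$. If $\lambda$ has at most two parts, then $\dim X_\lambda^0\le1$, so $X_\lambda$ is CM.

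\begin{theorem}\label{arr}
Let $\lambda$ have at least three parts. Then $X_\lambda$ is CM if and only if $\lambda$ is $(m^{(r)},1^{(s)})$ with $m>s\ge0$, or $(2^{(r)},1^{(s)})$, or $(2m,m^{(s)})$.
\end{theorem}

We use the following known facts.
\begin{enumerate}
\item[(A)] For $r\ge1$, $X_{(m^{(r)},1^{(s)})}$ is CM if and only if $m>s$ or $m\le2$ (\cite[Proposition 3.11]{EGL}).
\item[(B)] $X_{(2m,m^{(s)})}$ is CM (\cite[Theorem 5.1]{ER}).
\item[(C)] $X_{(b+c,b^{(r)},c^{(s)})}$ is not CM if $b>c$ and $r,s\ge1$ (\cite[Theorem 1.2(3b)]{BCES}).
\item[(D)] If $X_\lambda$ is not CM and $\ell$ is not a sum of two or more parts of $\lambda$, then $X_{\lambda\cup\ell}$ is not CM (\cite[Proposition 3.1]{BCES}).
\end{enumerate}
The missing ingredient is the next proposition. Its cases $(a,b)=(3,2)$, $(2,3)$, $(5,2)$ were checked by computer in \cite{BCES}.

\begin{proposition}\label{abb}
If $a,b\ge2$ and $a\ne b,2b$, then the arrangement with parts $a,b,b$ is not CM.
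\end{proposition}

\begin{proof}
Let $V^u_j$ denote the irreducible representation $(u-j,j)$ of $S_u$. By Pieri's rule, the representation of $S_{u+v}$ induced from $V^u_j\otimes\C$ contains $V_k^{u+v}$ once if $|u-2j-v|\le u+v-2k\le u-2j+v$, and does not contain it otherwise.

First consider the union of lines $X^0_{(u,v)}$. Let $\delta_{u,v}$ be the quotient of the normalization of its coordinate ring by that ring. In degree $e$ the normalization is the sum of the $V_j^{u+v}$ with $j\le\min(u,v)$, where for $u=v$ only $j\equiv e\bmod2$ occur. The coordinate ring contains $V_j^{u+v}$ in degree $j$, generated by the nonzero function $\varphi_j=(x_1-x_2)\cdots(x_{2j-1}-x_{2j})$. If $u\ne v$ and $j\ge1$, it also contains it in degree $j+1$, generated by $(x_1+x_2)\varphi_j$. If $u\ne v$, the invariant $\sum x_i^3$ is nonzero. Multiplying by powers of $p_2=\sum x_i^2$, we see that the multiplicity of $V_j^{u+v}$ in $\delta_{u,v}$ is at most $\max(j,1)$ if $u\ne v$, and at most $\lfloor j/2\rfloor$ if $u=v$.

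Now let $n=a+2b$, let $O$ be the coordinate ring of the union of planes $X^0_{(a,b,b)}$, and let $\widetilde O$ be its normalization. Suppose that $O$ is CM. Then $\widetilde O/O$ has positive depth. It is supported on the lines of types $(a+b,b)$ and $(a,2b)$, on which $p_2$ is not identically zero. So it embeds in its localization at $p_2$.

Since $a\ne b,2b$, the transversal slices to these lines are $X^0_{(a,b)}$ and $X^0_{(b,b)}$, and the stabilizer of each line fixes it pointwise. Hence in every degree $\widetilde O/O$ embeds in
$$
{\rm Ind}_{S_{a+b}\times S_b}^{S_n}(\delta_{a,b}\otimes\C)\ \oplus\ {\rm Ind}_{S_{2b}\times S_a}^{S_n}(\delta_{b,b}\otimes\C).
$$
On each plane, the exchange of the two blocks of size $b$ is a reflection. So the degree $d$ part of $\widetilde O$ is
$$
\bigoplus_{i=0}^d\ \bigoplus_{j\le b,\ j\equiv i\bmod2}{\rm Ind}_{S_{2b}\times S_a}^{S_n}(V_j^{2b}\otimes\C).
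$$

Fix $k$. Let $J$ be the set of $j\le b$ for which $V_k^n$ occurs in ${\rm Ind}(V_j^{2b}\otimes\C)$. Let $J'$ be the set of $j\le\min(a,b)$ for which it occurs in ${\rm Ind}(V_j^{a+b}\otimes\C)$. Then the multiplicity of $V^n_k$ in the degree $k+1$ part of $O$ is at least
$$
\nu=\sum_{j\in J}\Big(\#\{0\le i\le k+1:\ i\equiv j\bmod2\}-\lfloor j/2\rfloor\Big)-\sum_{j\in J'}\max(j,1).
$$
We choose $k$ as follows:
$$
\renewcommand{\arraystretch}{1.3}
\begin{array}{l|c|c|c|c}
 &k&J&J'&\nu\\ \hline
a>2b&2b-1&0,\ 1&b-1,\ b&2\\
a<2b,\ a\text{ odd}&\frac{n-1}2&b-\frac{a+1}2,\ b-\frac{a-1}2&\frac{a-1}2,\ \frac{a+1}2&2\\
a<2b,\ a\text{ even}&\frac n2&b-\frac a2&\frac a2&1
\end{array}
$$
Here we use that $a,b\ge2$, so that $0\notin J'$.

On the other hand, $O$ is a quotient of $\C[x_1,\dots,x_n]/(\sum x_i)$. The graded multiplicity of $V_k^n$ in the latter ring is
$$
\frac{1-u}{(u)_k(u)_{n-k}}-\frac{1-u}{(u)_{k-1}(u)_{n-k+1}}=\frac{u^k(1-u)(1-u^{n-2k+1})}{(u)_k(u)_{n-k+1}}.
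$$
The coefficient of $u^{k+1}$ is $1$ if $2k<n$ and $0$ if $2k=n$. In each row of the table it is less than $\nu$, a contradiction.
\end{proof}

\subsection{Proof of Theorem \ref{arr}}
The listed arrangements are CM by (A) and (B). Conversely, let $X_\lambda$ be CM. Then $A_\lambda$ is CM, so by Theorem \ref{main} and (C), $\lambda$ has at most two distinct parts. By (A), it remains to consider $\lambda=(m^{(r)},p^{(s)})$ with $m>p\ge2$, $r,s\ge1$ and $r+s\ge3$.

Suppose that $r\ge2$. By Proposition \ref{abb}, $X_{(m,m,p)}$ is not CM. Adding first the remaining parts $m$ and then the remaining parts $p$, we conclude from (D) that $X_\lambda$ is not CM. So $r=1$ and $s\ge2$. If $m\ne2p$, the same argument applies, starting from $X_{(m,p,p)}$. Hence $\lambda=(2p,p^{(s)})$. \qed

\end{document}
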